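\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\def\tr{\mathrm{tr}\,}
\def\Tr{\mathrm{Tr}\,}
\def\re{\mathrm{Re}\,}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cZ{\mathcal{Z}}
\def\cT{\mathcal{T}}
\def\bL{\mathbf{L}}
\def\ab{\mathrm{ab}}
\def\e{\varepsilon}
\def\st#1{\medskip\noindent\textbf{#1 : }}
\def\fin{\hfill$\Box$\medskip}

\begin{document}

\title{Duality and the monopole transition in non-Abelian lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the four-dimensional lattice gauge theory in which a non-Abelian
connection is coupled to a center-valued field on the plaquettes, so that each
cube carries a magnetic charge. Its exact dual is a constrained sum over
representations whose weights are not all positive. For $SU(N)$, $SO(N)$ and
$Sp(N/2)$ we resum it into an unconstrained nearest-neighbor ferromagnet. The
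error in the free energy is at most $CN^2\beta^8$ per site, where $\beta$ is the
inverse 't~Hooft coupling and $C$ is universal. From this duality we obtain two
phases, in a range of $\beta$ which does not shrink with $N$. One has a single
vacuum and a mass gap, and the other has degenerate vacua labeled by magnetic
fluxes. For large $N$ a bulk transition occurs at $\beta_c\asymp N^{-1/3}$. For
$\Z_2$ charges we compute the limit of $N\beta_c^3$ from the critical coupling of
the four-dimensional Ising model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The duality of Kramers and Wannier \cite{KW}, extended to Abelian gauge fields
by Wegner \cite{We}, relates two systems with positive weights. It therefore
carries the phase diagram of one to the other. For a non-Abelian group, the same
Fourier transformation produces a spin foam \cite{OP,Le}, whose variables obey
fusion constraints and whose weights have no definite sign \cite{CCK}. Attal
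\cite{At} performed this transformation for a theory with an
$\mathrm{Aut}(G)$-valued field on the links and a $G$-valued field on the
plaquettes, in which the cubes carry magnetic charges in the center of $G$. He
left open the problems of removing the constraints from the dual and of applying
it to the strongly coupled theory.

Once its flatness condition is solved, this theory is the Villain model of
Halliday and Schwimmer \cite{HS}. They argued that its monopoles cause a bulk
transition, observed one numerically for $SO(3)$, and introduced a chemical
potential for the monopoles. The flux sectors were studied numerically in
\cite{FJ}, and their degeneracy in a confining phase is expected from
\cite{GKSW}. For the same fields, Bao \cite{Ba} recently derived the leading cube
interaction and the mixing of flux sectors from a character expansion. The
classical convergence proof for such expansions \cite{OS} requires $\beta N$ to
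be small. There the cube interaction is $O(N^{-4})$, far too weak to cause a
transition. For Wilson's theory, which has no plaquette field, estimates uniform
in $N$ were found in \cite{Ch,SZZ}.

Here we show that the theory is dual to a ferromagnetic spin system without
constraints, up to an error controlled uniformly in the group and in the volume
(Theorem 1). We then prove that both phases of the spin system survive this error
(Theorem 2). This gives a phase transition at finite $N$, with no chemical
potential, at a point where $\beta N\asymp N^{2/3}$ (Theorem 3). For the model of
\cite{At} with $G=Sp(N/2)$ or $SO(N)$, $N$ even, the critical point satisfies
\[
\sinh(2N^2\beta_c^6)\,\sinh(2J_c)\longrightarrow1\qquad(N\to\infty),
\]
where $J_c$ is the critical coupling of the Ising model on $\Z^4$. To our
knowledge, neither this relation nor a proof of the transition has appeared
before.

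Section 2 defines the fields and the two phases. Section 3 constructs the dual,
Section 4 treats the phase diagram, and Section 5 lists what remains open. Three
estimates are deferred to the appendices: a Taylor expansion uniform in $N$
(App.~A), a bound on the cost of a twist (App.~B), and a property of the ordered
Ising model on a torus (App.~C).

\section{Gauge fields and magnetic charges}

\subsection{The fields}

Let $G\subset U(N)$ be $SU(N)$ with $N\ge2$, $SO(N)$ with $N\ge4$ even, or
$Sp(N/2)$ with $N\ge2$ even. Put $\kappa=2$ for $SU(N)$ with $N\ge3$, and
$\kappa=1$ otherwise. Let $Z\subset G$ be a group of $k\ge2$ scalar matrices,
identified with the $k$-th roots of unity.

The lattice $\Lambda$ is a torus with $|\Lambda|$ sites and sides
$\bL=(L_1,\dots,L_4)$. \emph{All sides are powers of $2$, at least $8$.}
Distances are taken in the maximum norm. The sites of the dual torus $\Lambda^*$
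are the hypercubes of $\Lambda$, and its links are the cubes.

\st{Definition}\emph{A configuration consists of $g_\ell\in G$ on the oriented
links and $m_P\in Z$ on the oriented plaquettes, both inverted when the
orientation is reversed. The holonomy around $P$ is $g_P$. The magnetic charge of
a cube $Q$ is}
\[
\Omega_Q=(dm)_Q=\prod_{P\in\partial Q}m_P .
\]

For $\beta,\mu\ge0$ and complex numbers $t_P$ with $|t_P|\le1$, we set
\begin{equation}\label{Z}
\cZ[t]=\int dg\,\exp\Big(\beta N\sum_P\re(t_P\,\tr g_P)\Big),\qquad
\cZ=k^{-6|\Lambda|}\sum_m e^{\mu\sum_Q\re\Omega_Q}\,\cZ[m].
\end{equation}
Each unoriented cell is counted once, and $dg$ is the normalized Haar measure.
The Gibbs measure of $\cZ$ is denoted by $\PP$.

The model of \cite{At}, with the outer automorphisms set to zero as they are
there, is the case $Z=Z(G)$, $\mu=0$. Up to orientation conventions, its
1-connection is conjugation by $g_\ell$, its 2-connection is $m_Pg_P$, its
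3-curvature is $\Omega$, and its coupling is $\alpha=\beta N/2$. The parameter
$\mu$ is the chemical potential of \cite{HS}.

\subsection{Vacua}

Choose a time direction $i$. Integrate the variables lying strictly between two
consecutive time slices, and include half of the action of each slice. This gives
a continuous, symmetric, pointwise positive kernel $\cT$. If
$\xi_0>|\xi_1|\ge|\xi_2|\ge\cdots$ are its eigenvalues, then, $L_i$ being even,
\begin{equation}\label{spec}
\cZ(\bL)=\Tr\cT^{L_i}=\xi_0^{L_i}\sum_{j\ge0}e^{-L_iE_j},
\qquad E_j=\log(\xi_0/|\xi_j|).
\end{equation}
We write $E_j(L)$ for these energies when the three spatial sides equal $L$.

\st{Definition}\emph{The theory has a single vacuum if
$\liminf_{L\to\infty}E_1(L)>0$. It has degenerate vacua if there is $c>0$ such
that $E_{k^3-1}(L)\le e^{-cL}$ for all large $L$.}

\section{Partition function and dual spin system}

We expand the weight of one plaquette in characters:
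\[
w(g)=e^{\beta N\re\tr g}=\sum_\lambda d_\lambda\widehat w_\lambda\chi_\lambda(g),
\qquad u_\lambda=\widehat w_\lambda/\widehat w_0 .
\]
Let $u$ be the value of $u_\lambda$ on the defining representation. Then
$u=N^{-2}\partial_\beta\log\widehat w_0$, so $u$ increases with $\beta$ and
$u'(0)=\int(\re\tr g)^2dg=1/\kappa$.

\subsection{Signs in the exact dual}

Let $\mu=0$ and $\beta>0$. Summing over $m$ leaves the representations of $G/Z$:
\begin{equation}\label{foam}
\cZ=\sum_{(\lambda_P)}\ \prod_Pd_{\lambda_P}\widehat w_{\lambda_P}
\int dg\prod_P\chi_{\lambda_P}(g_P).
\end{equation}
All $\widehat w_\lambda$ are positive, because the defining representation is
faithful. The duals of \cite{OP,At} write such integrals as sums over
intertwiners. No choice of intertwiners makes (\ref{foam}) termwise positive.

\st{Proposition}\emph{For every $G$ and $Z$, some term of (\ref{foam}) has
negative real part.}

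\medskip
Take the ring of eight cubes around the central cube of a $3\times3\times1$
block. Its boundary is a torus of 32 plaquettes. Orient them coherently and give
them one non-trivial irreducible representation $\nu$ of $G/Z$. Put $\lambda$ on
a plaquette which separates two cubes of the ring, and a non-trivial component
$\lambda'$ of $\nu\otimes\bar\nu$ on the bottom face of the central cube. All
other labels are trivial. Gluing the plaquettes of the torus turns the integral
into $d_\nu^{-31}\int F(x)\chi_\lambda(x)\,dx$, where
\[
F(x)=\int\chi_\nu(xyx^{-1}y^{-1})\chi_{\lambda'}(y)\,dy .
\]
This function is a finite combination of characters of $G/Z$, so
$\sum_\lambda d_\lambda\int F\chi_\lambda=F(1)=0$. The term $\lambda=0$ equals
$d_\nu^{-1}\int|\chi_\nu|^2\chi_{\lambda'}>0$. Hence another term has negative
real part.\fin

\subsection{Resummation}

To obtain positive weights, we integrate the links at fixed $m$ and then dualize
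$m$. The first step rests on the following lemma, proved in App.~A.

\st{Lemma 1}\emph{For each $r\ge1$ there is a constant $C_r$, independent of
$G$, $\Lambda$, $t$ and $P$, with the following property. The mean of
$N^{-1}\tr g_P$ in the measure defined by $\cZ[t]$ differs from its Taylor
polynomial of degree $r-1$ at $\beta=0$ by at most $C_r\beta^r$. The
coefficients of this polynomial are bounded by $C_r$.}

\st{Definition}\emph{The cube coupling and the dual weights are}
\[
K=\mu+\kappa N^2u^6,\qquad
I_n(K)=\frac1k\sum_{z\in Z}z^{-n}e^{K\re z}\quad(n\in\Z_k).
\]
Expanding the exponential shows that $I_n(K)\ge0$.

\st{Theorem 1}\emph{There is a universal constant $C$ such that, for
$0\le\beta\le1$, for all $G,Z,\Lambda,m$, and with $\e=CN^2\beta^8$,}
\begin{equation}\label{eff}
\Big|\log\cZ[m]-6|\Lambda|\log\widehat w_0-\kappa N^2u^6\sum_Q\re\Omega_Q\Big|
\le\e|\Lambda| .
\end{equation}
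\emph{Consequently, for some $R$ with $|R|\le\e|\Lambda|$,}
\begin{equation}\label{dual}
\boxed{\ \cZ=e^{R}\ \widehat w_0^{\,6|\Lambda|}\ \frac1k
\sum_{h\in H^1(\Lambda^*,\Z_k)}\ \sum_{\sigma:\Lambda^*\to\Z_k}\
\prod_{\langle xy\rangle}I_{\sigma_y-\sigma_x+h_{xy}}(K)\ }
\end{equation}

Here $h$ runs over representatives of the $k^4$ twisted boundary conditions. The
spins $\sigma$ are unconstrained. For $k=2$ they form the Ising model with
$\sinh2J\,\sinh2K=1$, and for $k=3$ the ferromagnetic three-state Potts model.

We first show that the expression in (\ref{eff}) is $O(\beta^8)$ at fixed $G$ and
$\Lambda$. Write $w=\widehat w_0(1+f)$, where $f=O(\beta)$ has mean zero, and
expand $\prod_P(1+f(m_Pg_P))$. A set $X$ of plaquettes contributes
$O(\beta^{|X|})$. It contributes zero if some link lies in exactly one of its
plaquettes.

Suppose that $X$ has no such link and that $0<|X|\le7$. Call the region between
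two consecutive lattice hyperplanes a layer. If $X$ crosses a layer, the
plaquettes crossing it project to a graph without vertices of degree one. This
graph contains a cycle, so it has at least four edges. Each plaquette crosses two
layers, and therefore $X$ crosses at most three. The cycle is too short to wind
around the torus, so there are exactly three, in different directions. Across
each link of a plaquette of $X$, the next plaquette must then turn into the third
layer. Hence $X$ is the boundary of a cube $Q$.

The contribution of a cube is classical \cite{DZ}. By orthogonality of
characters it is
\[
\sum_{\lambda\ne0}d_\lambda u_\lambda^6\,\chi_\lambda(\Omega_Q)
=\kappa N^2u^6\,\re\Omega_Q+O(\beta^{12}),
\]
since only the defining representation and its conjugate occur in $f$ at first
order. Thus the Taylor coefficients of the expression in (\ref{eff}) vanish up
to degree 7.

This expression is therefore a combination of the Taylor remainders of its three
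terms. We have
$\partial_\beta\log\cZ[t]=N^2\sum_P\re(t_P\langle N^{-1}\tr g_P\rangle)$, so
Lemma 1 with $r=7$ bounds the first remainder by $CN^2\beta^8|\Lambda|$. Taking
$t$ supported on one plaquette, the lemma bounds the remainder of
$\log\widehat w_0$ by $CN^2\beta^8$. It also gives
$u=\beta/\kappa+a\beta^2+O(\beta^3)$, with $a$ and the error uniformly bounded,
so the remainder of $u^6$ is at most $C\beta^8$. This proves (\ref{eff}).

It follows that $\cZ=e^R\,\widehat w_0^{\,6|\Lambda|}\cZ^{\ab}$, where
\[
\cZ^{\ab}=k^{-6|\Lambda|}\sum_m\exp\Big(K\sum_Q\re\Omega_Q\Big).
\]
It remains to apply Wegner's duality. Insert
$e^{K\re\Omega_Q}=\sum_{n_Q}I_{n_Q}(K)\Omega_Q^{n_Q}$. The average over $m$ forces
$n$ to be a closed 1-cochain on $\Lambda^*$. Hence $n=d\sigma+h$, and each $n$ is
obtained from $k$ choices of $\sigma$.\fin

We write $\PP^{\ab}$ for the Gibbs measure of $\cZ^{\ab}$. Since
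$u=\beta/\kappa+O(\beta^2)$ uniformly, for $\beta$ below a universal constant we
have
\begin{equation}\label{rel}
\e\le C'\beta^2K
\end{equation}
with $C'$ universal. The error is thus small compared with the dual coupling,
however large $N$ is.

\section{Phases and critical point}

Let $K_c$ be defined by $\sinh2K_c\,\sinh2J_c=1$.

\st{Theorem 2}\emph{There are $0<K_-\le K_+<\infty$, depending only on $k$ and
both equal to $K_c$ when $k=2$, with the following property. For each $\eta>0$
there is $\beta_0(k,\eta)>0$ such that, for all $G$, all $\mu\ge0$ and all
$\beta\le\beta_0$:}
\begin{itemize}
\item[(i)] \emph{if $K\le K_--\eta$, the theory has a single vacuum, with a gap
bounded below in terms of $k$ and $\eta$ only;}
\item[(ii)] \emph{if $K\ge K_++\eta$, the theory has degenerate vacua.}
\end{itemize}

\subsection{The single vacuum}

We use a criterion which involves only finitely many partition functions. It is
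a form of the purity bootstrap, introduced for spin chains in \cite{OA} and
extended to higher dimensions in \cite{Gr}. We prove the version we need.

Let $\bL^i$ be $\bL$ with its $i$-th side doubled, and put
\[
D_i(\bL)=2\log\cZ(\bL)-\log\cZ(\bL^i),\qquad
\delta(L)=\max_i\ \max_{\bL\in\{L,2L\}^4}D_i(\bL).
\]

\st{Lemma 2}\emph{If $\delta(L_0)\le10^{-4}$, then for all $L\ge L_0$,}
\[
\delta(L)\le(0.15)^{L/L_0}/1500\qquad\text{and}\qquad E_1(L)\ge1/L_0 .
\]

By (\ref{spec}), $e^{-D_i}=\sum_jp_j^2$, where $p_j\propto e^{-L_iE_j}$ is a
probability vector. Thus $D_i\ge0$, and H\"older's inequality gives
$D_i(\bL^i)\le D_i(\bL)$. Let $r=\sum_{j\ge1}e^{-L_iE_j}$. From
$\sum p_j^2\le p_0=(1+r)^{-1}$ we get $r\le e^{D_i}-1$. Doubling $L_i$ replaces
$r$ by at most $r^2$, so
\begin{equation}\label{sq}
D_i(\bL^i)\le2\big(e^{D_i(\bL)}-1\big)^2 .
\end{equation}
For $j\ne i$, the definition gives
\begin{equation}\label{lin}
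D_i(\bL^j)=2D_i(\bL)-2D_j(\bL)+D_j(\bL^i)\le2D_i(\bL)+D_j(\bL^i).
\end{equation}
Let $\delta_n$ be the maximum of $D_i(\bL)$ over all $i$ and all
$\bL\in\{L,2L,4L\}^4$ having $L_i\le2L$ and at most $n$ sides equal to $4L$. Then
$\delta_0=\delta(L)$. By monotonicity the maximum is attained with $L_i=L$.
Applying (\ref{lin}) to a side of length $4L$ gives $\delta_n\le3\delta_{n-1}$.
If $\delta(L)\le10^{-4}$, monotonicity and (\ref{sq}) now yield
\[
\delta(2L)\le2\big(e^{27\delta(L)}-1\big)^2\le1500\,\delta(L)^2 .
\]
Iteration proves the first bound. The second follows from
$e^{-LE_1(L)}\le e^{\delta(L)}-1$.\fin

The lemma also applies to the quantity $\delta^{\ab}$ built from $\cZ^{\ab}$,
which is the model (\ref{Z}) with $\beta=0$ and $\mu=K$. App.~C proves the
following.

\st{Lemma 3}\emph{If $k=2$ and $K<K_c$, then $\delta^{\ab}(L)\to0$ as
$L\to\infty$.}

\medskip
For $k\ge3$, note that $\delta^{\ab}(8)=0$ at $K=0$, and choose $K_->0$ so that
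$\delta^{\ab}(8)<10^{-4}$ on $[0,K_-]$. For every $k$, the open sets
$\{K:\delta^{\ab}(L)<10^{-4}\}$ then cover $[0,K_--\eta]$. By compactness and
Lemma 2, a single $L_0$ satisfies $\delta^{\ab}(L_0)\le\frac12\,10^{-4}$ on this
interval. The factor $\widehat w_0^{\,6|\Lambda|}$ cancels in $D_i$, so Theorem 1
and (\ref{rel}) give
\[
|\delta(L_0)-\delta^{\ab}(L_0)|\le64L_0^4\,\e\le64L_0^4\,C'\beta^2K_- .
\]
For $\beta_0$ small we obtain $\delta(L_0)<10^{-4}$. This proves part (i).

\subsection{The degenerate vacua}

We work on tori $(L,L,L,T)$ with $T\ge L$ and $L$ large. A dual link is charged
if its cube has $\Omega_Q\ne1$. A cluster is a connected component of charged
links. It is small if its diameter is less than $L/16$.

\st{Lemma 4}\emph{One can choose $K_+$ and $\beta_0$ as in Theorem 2 so that,
under the hypothesis of} (ii), \emph{all clusters are small with probability at
least $1-|\Lambda|e^{-cL}$, where $c=c(k,\eta)>0$.}

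\medskip
Let $b\ge16$ be a power of 2. Tile the torus with cells of side $b/2$, and
surround each cell by the concentric block of side $b$. These blocks form 16
tilings. A cell is bad if a charged path starts in it and reaches distance $b/8$
from its starting point. This event depends only on the block, and is invariant
under the reflections of the block.

A reflection in lattice hyperplanes preserves $\PP$ and fixes the variables lying
in these hyperplanes. Given those variables, the two halves of the torus are
independent. Hence $\PP$ is reflection positive, and the chessboard estimate
\cite{FILS} applies. It bounds by $\zeta^j$ the probability that $j$ given cells
of one tiling are bad, where
\[
\zeta=\PP(\text{all cells of the tiling are bad})^{b^4/|\Lambda|}.
\]
By (\ref{eff}), $\zeta\le e^{2\e b^4}\zeta^{\ab}$, where $\zeta^{\ab}$ is defined
with $\PP^{\ab}$. We claim that $\zeta\le16^{-16}$ for a suitable $b$.

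First take $b=16$. A bad cell has a charged cube inside its block. Comparing the
weight of each $m$ with that of $m=1$ gives
\[
\zeta^{\ab}\le k^{6b^4}e^{-K(1-\cos(2\pi/k))}.
\]
By (\ref{rel}), the claim holds when $\beta$ is small and $K\ge K_1(k)$. For
$k\ge3$ we put $K_+=\max(K_1,K_-)$.

Now let $k=2$ and $K_c+\eta\le K\le K_1$, and put $x=e^{-2K}$. Consider the
measure which gives weight $x^{|\gamma|}$ to each even subgraph $\gamma$ of
$\Lambda^*$. Conditioned on $\gamma$ being null-homologous, it is the law of the
charged links under $\PP^{\ab}$. As in \cite{GJ}, enlarge $\gamma$ to a graph
$\omega$ by adding each other link with probability $x$. The pair
$\gamma\subset\omega$ has weight $x^{|\omega|}(1-x)^{4|\Lambda|-|\omega|}$.

Given $\omega$, the subgraph $\gamma$ is uniform in a group, so it is
null-homologous with probability at least $1/16$. Summing over $\gamma$ shows
that $\omega$ is the FK--Ising model with $\tanh J=x$, and here $J<J_c$. For
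such $J$, the probability of an open path from the center of a box of radius $n$
to its boundary is at most $e^{-c'n}$, under any boundary condition
\cite[Theorem 1.2]{DRT}. By monotonicity, $c'$ depends only on $\eta$.
Conditioning on one block after another, we find
$\zeta^{\ab}\le16\,b^4e^{-c'b/8}$. We choose $b$ large and then $\beta_0$ small,
using $\e\le C'\beta^2K_1$. The claim follows.

Finally, let $L\ge8b$. A cluster which is not small meets only bad cells, and
these contain a self-avoiding path of $j=L/(8b)$ adjacent cells. There are at
most $|\Lambda|8^j$ such paths. Each has at least $j/16$ cells in one tiling, and
so is bad with probability at most $16^{-j}$. The total is at most
$|\Lambda|2^{-j}$.\fin

For $z=(z_{12},z_{13},z_{23})\in Z^3$, let $\tau_z$ be the 2-cochain equal to
$z_{ij}$ on the $(i,j)$-plaquettes based at points with $x_i=x_j=0$, and to 1
elsewhere. It is closed, and has flux $z_{ij}$ through each $(i,j)$-torus. App.~B
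shows that this twist costs almost nothing, whatever monopoles are present.

\st{Lemma 5}\emph{If $\beta\le1/400$, then for all $m$ and $z$,}
\[
\big|\log\cZ[m\tau_z]-\log\cZ[m]\big|\le CN^2|\Lambda|\,2^{-L/4}.
\]

We now measure the flux of $m$ after removing the small clusters, as one does in
topological error correction \cite{DKLP}. Since $d\Omega=1$, the restriction of
$\Omega$ to a small cluster $\Gamma$ is dual to a cycle. This cycle bounds a
2-chain in the smallest box containing $\Gamma$. The restriction therefore equals
$dn_\Gamma$, with $n_\Gamma$ supported in that box. We choose $n_\Gamma$ by a
translation covariant rule which depends only on the restriction.

\st{Definition}\emph{The flux $s\in Z^3$ of a time slab of thickness $T/2$ is the
flux of $m\prod_{\Gamma\ \mathrm{small}}n_\Gamma^{-1}$ through three fixed
coordinate 2-tori in the middle slice of the slab.}

\medskip
This flux has three properties. First, it depends only on the variables within
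distance $L/8+2$ of the middle slice, and these lie inside the slab. Second, if
all clusters are small, the corrected cochain is closed, so all slabs have the
same flux. Third, the map $m\mapsto m\tau_z$ preserves $\Omega$ and multiplies
$s$ by $z$.

Choose $T\asymp e^{aL}$, with $a>0$ so small that the errors in Lemmas 4 and 5
tend to zero for the time lengths $T$ and $2T$. We use these lengths as
subscripts. The third property and Lemma 5 give $\PP_T(s=z)=k^{-3}+o(1)$. Let
$A_z$ be the kernel of a slab restricted to the event $s=z$. Since
$0\le A_z\le\cT^{T/2}$ pointwise, its Hilbert--Schmidt norm satisfies
\[
\|A_z\|_2^2\le\Tr(A_z\cT^{T/2})=\cZ_T\,\PP_T(s=z).
\]
The torus of length $2T$ consists of four slabs. By Lemma 4, their fluxes agree
with probability $1-o(1)$. Hence
\begin{equation}\label{pur}
(1-o(1))\,\cZ_{2T}=\sum_z\Tr A_z^4\le\sum_z\|A_z\|_2^4
\le(k^{-3}+o(1))\,\cZ_T^2 .
\end{equation}

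The kernel $\cT$ lies between $e^{-BL^3}$ and $e^{BL^3}$, with $B$ independent of
$L$. Thus $\sum_je^{-LE_j}\le e^{2BL^4}$, and the levels with $E_j\ge L^5/T$
contribute $o(1)$ to $\sum_je^{-TE_j}$. If there are $n$ other levels, the
Cauchy--Schwarz inequality gives $\cZ_{2T}/\cZ_T^2\ge(1-o(1))/n$. By (\ref{pur}),
$n\ge k^3$ for large $L$. So $E_{k^3-1}(L)\le L^5/T$, which proves part (ii) and
completes the proof of Theorem 2.\fin

\subsection{The critical point}

\st{Theorem 3}\emph{Let $\mu=0$, and fix $k$ and one of the three series of
groups. For all large $N$ with $Z\subset G$ there is $\beta_c\asymp N^{-1/3}$ such
that:}
\begin{itemize}
\item[(i)] \emph{the theory has a single vacuum for $0\le\beta<\beta_c$;}
\item[(ii)] \emph{every complex disc centered at $\beta_c$ contains, for all
large $L$, a zero of one of the functions $\beta\mapsto\cZ(\bL)$,
$\bL\in\{L,2L,4L\}^4$.}
\end{itemize}
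\emph{If $k=2$, then}
\begin{equation}\label{crit}
\boxed{\ \lim_{N\to\infty}N\beta_c^3=\sqrt{\kappa^5K_c}\ }
\end{equation}
\emph{In this case, for each $\eta>0$ and all large $N$, the vacua are degenerate
for $(1+\eta)\beta_c\le\beta\le\beta_1$, where $\beta_1>0$ depends only on
$\eta$.}

\medskip
Let $\mathcal O$ be the set of $\beta\ge0$ such that $\delta(L)<10^{-4}$ for some
$L$. It is open in $[0,\infty)$. Let $\beta_c$ be the least point outside
$\mathcal O$. Lemma 2 gives (i).

The coupling $K=\kappa^{-5}N^2\beta^6(1+O(\beta))$ increases with $\beta$, and
exceeds $K_++\eta$ at $\beta=\beta_0(k,\eta)$ when $N$ is large. By Section 4.1,
the points with $K\le K_--\eta$ lie in $\mathcal O$. Points with degenerate vacua
do not. Hence $\beta_c$ exists and
\[
K_--\eta\le K(\beta_c)\le K_++\eta .
\]
Since $\eta$ is arbitrary, this gives $\beta_c\asymp N^{-1/3}$ and (\ref{crit}).
The last assertion then follows from Theorem 2(ii).

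Suppose that some disc centered at $\beta_c$ contains no such zero, for
infinitely many $L$. For these $L$, the functions $\log\cZ(\bL)$ are analytic in
the disc. Their real parts are bounded above by $O(L^4)$, and their values at
$\beta_c$ are $O(L^4)$. By the Borel--Carath\'eodory inequality,
$|D_i(\bL)|=O(L^4)$ on the disc of half the radius, for $\bL\in\{L,2L\}^4$.

Fix a compact interval inside this smaller disc and inside $(0,\beta_c)$. By
compactness and Lemma 2, $D_i(\bL)\le e^{-cL}$ on this interval for large $L$. The
two-constants theorem gives
$|D_i(\bL)|\le e^{-c\vartheta L}\,O(L^4)^{1-\vartheta}$ at $\beta_c$, where
$\vartheta>0$ is the harmonic measure of the interval seen from $\beta_c$. Thus
$\beta_c\in\mathcal O$, a contradiction.\fin

\st{Remark}The same proof works in the variable $\mu$. For each fixed $G$ and
$Z$, including $SU(3)$ with its center, and each small $\beta$, it gives a
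critical chemical potential. For $k=2$ this potential tends to $K_c$ as
$\beta\to0$. This is the strong coupling end of the $SO(3)$ transition line
described in \cite{HS,FJ}.

\section{Conclusions and open questions}

The constrained dual of \cite{At} can be resummed into the ferromagnet
(\ref{dual}), with an error per site of order $\beta^2K$. This accuracy is enough
to establish two phases and a transition at finite $N$. For $\Z_2$ charges it
also fixes the leading asymptotics of the critical point.

Several questions remain. We have not determined the order of the transition. For
$k=2$, we have not excluded further transitions close to $\beta_c$ or within the
degenerate phase. For $k\ge3$ our constants $K_-$ and $K_+$ differ. Finally,
Theorem 3 keeps $k$ fixed. For $SU(N)$ with its full center, Theorem 1 holds
uniformly in $N$ and Theorem 2 holds for each $N$, but we do not reach a
transition at $\mu=0$. In particular, the bulk transition seen in simulations of
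the pure $SO(3)$ model is not proved here.

\appendix

\section{A Taylor expansion uniform in $N$}

We prove Lemma 1 by iterating the Schwinger--Dyson equation, following the method
of \cite{CGM,Ch}. Only finitely many steps are needed, so $\beta$ is arbitrary.

Give $\mathfrak g$ the metric $-\tr(XY)$, and let $(X_a)$ be an orthonormal
basis. We use the standard completeness relations (see \cite{Lv}), with
$A,B\in G$. For $SU(N)$,
\[
\sum_aX_aAX_a=-\tr A+\frac AN,\qquad
\sum_a\tr(X_aA)\tr(X_aB)=-\tr(AB)+\frac{\tr A\,\tr B}N .
\]
For $SO(N)$ (upper sign) and $Sp(N/2)$ (lower sign),
\[
\sum_aX_aAX_a=-\frac{\tr A\mp A^{-1}}2,\qquad
\sum_a\tr(X_aA)\tr(X_aB)=-\frac{\tr(AB)-\tr(AB^{-1})}2 .
\]
Put $\theta=1$ in the first case and $\theta=1/2$ in the second.

A monomial is a formal product of factors $N^{-1}\tr W$, where each $W$ is a
cyclically reduced word in the letters $g_\ell^{\pm1}$. Its degree is its total
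number of letters. New words are always reduced, and an empty word gives the
factor 1. For a linear combination $p$ of monomials, $\|p\|$ is the sum of the
moduli of its coefficients. As a function, $|p|\le\|p\|$. Let $\Delta$ be the
Laplacian in all link variables, and $\langle\cdot\rangle_\beta$ the mean defined
by $\cZ[t]$.

We claim that for $p$ of degree at most $n$ there is $q$ of degree at most $n$
with
\begin{equation}\label{poisson}
-\Delta q=N(p-\langle p\rangle_0),\qquad\|q\|\le C_n\|p\| ,
\end{equation}
where $C_n$ depends only on $n$. Apply $-\Delta/(\theta N)$ to a monomial. There
are three kinds of terms.
\begin{itemize}
\item Both derivatives act on one letter. This multiplies the monomial by
$1+O(1/N)$.
\item They act on two letters of one word. Up to sign and to monomials with
coefficients $O(1/N)$, this cuts the word into two non-empty words. After
reduction, either the degree drops, or it is unchanged and there is one more
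factor.
\item They act on different words. This gives monomials with coefficients
$O(N^{-2})$.
\end{itemize}
No term raises the degree. Modulo constants, the operator is therefore
represented in degree at most $n$ by $\mathsf D+\mathsf B+\mathsf E/N$. Here
$\mathsf D$ multiplies a monomial by its degree, $\mathsf B$ is the sum of the
cuts, and the norms of $\mathsf B$ and $\mathsf E$ are bounded in terms of $n$.

A monomial has no more factors than letters, so
$(\mathsf D^{-1}\mathsf B)^{n^2}=0$. Hence $(\mathsf D+\mathsf B)^{-1}$ is bounded
in terms of $n$. For $N\ge N_n$, a Neumann series solves (\ref{poisson}) up to a
constant, and integration against Haar measure identifies that constant.

For $N<N_n$ there are finitely many groups and, up to renaming links, finitely
many monomials. For each monomial, the polynomial functions of degree at most $n$
in its links form a finite-dimensional space stable under $\Delta$. On it,
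$\Delta$ is invertible modulo constants. This proves the claim in all cases.

Let $S=N\sum_P\re(t_P\tr g_P)$ and $p'=N^{-1}\nabla S\cdot\nabla q$. Each link
lies in six plaquettes. The completeness relations therefore show that $p'$ has
degree at most $n+4$ and that $\|p'\|\le C_n'\|p\|$. Moreover $p'$ does not depend
on $\beta$. Integration by parts gives
$\langle\Delta q+\beta\nabla S\cdot\nabla q\rangle_\beta=0$, that is,
\[
\langle p\rangle_\beta=\langle p\rangle_0+\beta\langle p'\rangle_\beta .
\]
Iterating this identity $r$ times from $p=N^{-1}\tr g_P$ proves Lemma 1.\fin

\section{The cost of a twist}

We first bound covariances in the measure defined by $\cZ[t]$. The argument
combines the curvature bound used in \cite{SZZ} with the representation of
Helffer and Sj\"ostrand \cite{HeS}.

The Ricci curvature $\rho$ equals $N/2$, $(N-2)/4$ and $(N+2)/4$ for the three
series of groups, so $\rho\ge N/8$. By the Cauchy--Schwarz inequality, each
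link-by-link block of the Hessian of $\re(t_P\tr g_P)$ has norm at most 1. Hence
the norms of the blocks in one row of $\mathrm{Hess}\,S$ sum to at most $24N$.

Let $f=\re(v\,\tr g_P)$ with $|v|\le2$, so that $|\nabla_\ell f|\le2\sqrt N$. Let
$\psi$ solve $-(\Delta+\beta\nabla S\cdot\nabla)\psi=f-\langle f\rangle$.
Differentiate this equation and pair it with $\nabla_\ell\psi$. The projection on
one factor of a Riemannian product is parallel, so Bochner's formula gives
\[
\langle\nabla_\ell f\cdot\nabla_\ell\psi\rangle
=\big\langle|\nabla\nabla_\ell\psi|^2+\rho|\nabla_\ell\psi|^2
-\beta\,\mathrm{Hess}\,S(\nabla\psi,\nabla_\ell\psi)\big\rangle .
\]
Put $a_\ell=\langle|\nabla_\ell\psi|^2\rangle^{1/2}$. For $\beta\le1/400$ we have
$24\beta N\le\rho/2$, and therefore
\[
a_\ell\le\frac{2\sqrt N}\rho\,\mathbf 1_{\ell\subset P}
+\frac12\max_{\ell'}a_{\ell'},
\]
where $\ell'$ runs over the links sharing a plaquette with $\ell$. Thus
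$\max a_\ell\le4\sqrt N/\rho$, and this bound is halved at each step away from
$P$. Let $f'=\re(v'\,\tr g_{P'})$ with $|v'|\le2$. Since
$\mathrm{Cov}(f,f')=\langle\nabla\psi\cdot\nabla f'\rangle$, we obtain
\begin{equation}\label{cov}
|\mathrm{Cov}(f,f')|\le C\,2^{-\mathrm{dist}(P,P')}
\end{equation}
with $C$ universal.

Now write $\partial_\beta\log\cZ[t]=N\sum_Pe_P(t)$, where
$e_P(t)=\langle\re(t_P\tr g_P)\rangle$. Multiplying $t$ by a $Z$-valued
coboundary leaves $e_P$ unchanged, since the coboundary can be absorbed in the
links. All translates of $\tau_z$ are cohomologous. Hence
$e_P(m\tau_z)=e_P(m\tau')$, where $\tau'$ is a translate supported at distance at
least $L/2-2$ from $P$.

Interpolate linearly between $t=m$ and $t=m\tau'$, which keeps $|t|\le1$. The
derivative of $e_P$ is $\beta N$ times a sum of covariances (\ref{cov}) over the
support of $\tau'$. This gives $|e_P(m\tau_z)-e_P(m)|\le CN2^{-L/4}$. Summing
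over $P$ and integrating from $0$ to $\beta$ proves Lemma 5.\fin

\section{The ordered Ising model on a torus}

We prove Lemma 3. The case $K=0$ is trivial. Otherwise the dual Ising coupling
satisfies $J_c<J<\infty$. We use two results on its FK representation, with
$p=1-e^{-2J}$. Write $B_n(x)=x+[-n,n]^4$.
\begin{itemize}
\item[(a)] Call $B_n(x)$ good if it contains an open cluster which meets all its
faces and contains every open path of diameter at least $n$ in $B_n(x)$. Under any
boundary condition on $B_{2n}(x)$, this has probability at least $1-e^{-cn}$
(\cite{Pi,Bo}; see \cite[Section 3.1]{DGR}).
\item[(b)] For $n$ divisible by 4 and a link at the center of $B_n(x)$, the wired
and free probabilities of being open differ by at most $\exp(-c(\log n)^{1+c})$
\cite[Proposition 1.5]{DGR}.
\end{itemize}
Let the sides $L_1,L_2,L_3,T$ belong to $\{L,2L\}$. We must show that
$\cZ^{\ab}_{2T}/(\cZ^{\ab}_T)^2\to1$. Let $Y_h$ be the Ising partition function
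with twist $h$ and weight $e^{-2J}$ per unsatisfied link. Then
\begin{equation}\label{Y}
\cZ^{\ab}=\tfrac12(\cosh K)^{4|\Lambda|}\sum_hY_h .
\end{equation}

\emph{Twisted terms.} Take $n=L/64$. On the tori of lengths $T$ and $2T$, the
number of boxes $B_n(x)$ with $x\in n\Z^4$ is bounded. By (a), they are all good
with probability $1-o(1)$. In that event, the crossing clusters of adjacent boxes
are joined in their overlap. They form one large cluster, which contains a cycle
winding once along each axis. Every other cluster has diameter less than $n$. In
the FK expansion, $Y_h/Y_0$ is the probability that $h$ is even on every open
cycle. Hence $Y_h/Y_0\to0$ for $h\ne0$, on both tori.

\emph{Two distant slices.} On the torus of length $T$, let $a$ and $b$ be the
spin configurations at times $0$ and $T/2$. Let $\pi$ be the joint law of their
classes $[a]=\{a,-a\}$ and $[b]$. We show that $\pi$ is within $o(1)$ of a product
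measure in total variation.

Attach independent uniform signs to the sites, and order the sites. Put
$\tilde\sigma_x=1$ if the cluster of $x$ reaches distance $n$ from $x$. Otherwise
let $\tilde\sigma_x$ be the sign of the first site of that cluster. When all boxes
are good, $\tilde\sigma$ has the Edwards--Sokal law of the spins, up to a global
sign. On each slice it depends only on the links and signs within distance $n$ of
that slice.

Condition on the links in the first of these two neighborhoods. The law of the
links in the second lies stochastically between the laws obtained when the first
is all closed and all open. By (b) and a monotone coupling, all these laws differ
by at most $CL^4\exp(-c(\log n)^{1+c})=o(1)$ in total variation. This proves the
assertion about $\pi$.

\emph{Conclusion.} Let $M$ be the symmetric Ising transfer matrix raised to the
power $T/2$. Its restriction to even functions has entries
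$M_+([a],[b])=M(a,b)+M(a,-b)$. Let $Y'$ be the partition function twisted in time
only. Then $\frac12(Y_0+Y')$ equals $\Tr M_+^2$ for the length $T$, and
$\Tr M_+^4$ for the length $2T$. By (\ref{Y}),
\begin{equation}\label{ratio}
\cZ^{\ab}_{2T}/(\cZ^{\ab}_T)^2=(1+o(1))\,\Tr M_+^4/(\Tr M_+^2)^2 .
\end{equation}
For the length $T$ we have
\[
\pi([a],[b])=\frac2{Y_0}\big(M(a,b)^2+M(a,-b)^2\big),\qquad
Y'=\sum_{a,b}M(a,b)M(a,-b).
\]
For $x,y\ge0$, one has $(x+y-\sqrt{x^2+y^2})^2\le2xy$. Taking the square root of
$\pi$ entry by entry, we obtain
\[
\big\|\sqrt{2/Y_0}\,M_+-\sqrt\pi\big\|_2^2\le Y'/Y_0=o(1).
\]
For any probability measure $\pi'$, we have
$\|\sqrt\pi-\sqrt{\pi'}\|_2^2\le\|\pi-\pi'\|_1$. If $\pi'$ is a product, then
$\sqrt{\pi'}$ is a matrix of rank one and norm one. So $\sqrt{2/Y_0}\,M_+$ is
within $o(1)$ of such a matrix in Hilbert--Schmidt norm. Since $M_+$ is symmetric,
the right side of (\ref{ratio}) tends to 1.\fin

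\begin{thebibliography}{99}

\bibitem{At} R. Attal: \textit{Homotopy and duality in non-Abelian lattice gauge
theory}; arXiv preprint, August 2003.

\bibitem{Ba} N. Bao: \textit{Confinement as decoding: higher form codes and
lattice Yang--Mills theory}; arXiv:2608.02452.

\bibitem{Bo} T. Bodineau: \textit{Slab percolation for the Ising model};
Probab. Theory Relat. Fields \textbf{132}, 2005.

\bibitem{Ch} S. Chatterjee: \textit{Rigorous solution of strongly coupled $SO(N)$
lattice gauge theory in the large $N$ limit}; Commun. Math. Phys. \textbf{366},
2019.

\bibitem{CCK} J. W. Cherrington, J. D. Christensen and I. Khavkine: \textit{Dual
computations of non-Abelian Yang--Mills theories on the lattice}; Phys. Rev.
\textbf{D 76}, 2007.

\bibitem{CGM} B. Collins, A. Guionnet and E. Maurel-Segala: \textit{Asymptotics
of unitary and orthogonal matrix integrals}; Adv. Math. \textbf{222}, 2009.

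\bibitem{DKLP} E. Dennis, A. Kitaev, A. Landahl and J. Preskill:
\textit{Topological quantum memory}; J. Math. Phys. \textbf{43}, 2002.

\bibitem{DZ} J.-M. Drouffe and J.-B. Zuber: \textit{Strong coupling and mean
field methods in lattice gauge theories}; Phys. Rep. \textbf{102}, 1983.

\bibitem{DGR} H. Duminil-Copin, S. Goswami and A. Raoufi: \textit{Exponential
decay of truncated correlations for the Ising model in any dimension for all but
the critical temperature}; Commun. Math. Phys. \textbf{374}, 2020;
arXiv:1808.00439.

\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion: \textit{Sharp phase
transition for the random-cluster and Potts models via decision trees};
Ann. Math. \textbf{189}, 2019.

\bibitem{FJ} P. de Forcrand and O. Jahn: \textit{Comparison of $SO(3)$ and
$SU(2)$ lattice gauge theory}; hep-lat/0211004.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon: \textit{Phase
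transitions and reflection positivity I}; Commun. Math. Phys. \textbf{62}, 1978.

\bibitem{GKSW} D. Gaiotto, A. Kapustin, N. Seiberg and B. Willett:
\textit{Generalized global symmetries}; JHEP \textbf{02}, 2015, 172.

\bibitem{GJ} G. Grimmett and S. Janson: \textit{Random even graphs};
Electron. J. Combin. \textbf{16}, 2009.

\bibitem{Gr} T. Grover: \textit{Extensions of the Haldane gap proof: higher
dimensions, near degeneracy, fermions and tensor-network states};
arXiv:2611.07400.

\bibitem{HS} I. G. Halliday and A. Schwimmer: \textit{The phase structure of
$SU(N)/Z(N)$ lattice gauge theories}; Phys. Lett. \textbf{B 101}, 1981, 327.
\textit{$Z(2)$ monopoles in lattice gauge theories}; Phys. Lett. \textbf{B 102},
1981, 337.

\bibitem{HeS} B. Helffer and J. Sj\"ostrand: \textit{On the correlation for
Kac-like models in the convex case}; J. Stat. Phys. \textbf{74}, 1994.

\bibitem{KW} H. A. Kramers and G. H. Wannier: \textit{Statistics of the
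two-dimensional ferromagnet}; Phys. Rev. \textbf{60}, 1941.

\bibitem{Le} T. Lemoine: \textit{Universal dualities for Wilson loops in lattice
Yang--Mills}; arXiv:2604.16252.

\bibitem{Lv} T. L\'evy: \textit{The master field on the plane}; Ast\'erisque
\textbf{388}, 2017.

\bibitem{OP} R. Oeckl and H. Pfeiffer: \textit{The dual of pure non-Abelian
lattice gauge theory as a spin foam model}; Nucl. Phys. \textbf{B 598}, 2001.

\bibitem{OA} OpenAI: \textit{The periodic spin-one Haldane gap}; preprint,
github.com/openai/math, 2026.

\bibitem{OS} K. Osterwalder and E. Seiler: \textit{Gauge field theories on a
lattice}; Ann. Phys. \textbf{110}, 1978.

\bibitem{Pi} A. Pisztora: \textit{Surface order large deviations for Ising, Potts
and percolation models}; Probab. Theory Relat. Fields \textbf{104}, 1996.

\bibitem{SZZ} H. Shen, R. Zhu and X. Zhu: \textit{A stochastic analysis approach
to lattice Yang--Mills at strong coupling}; arXiv:2204.12737.

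\bibitem{We} F. Wegner: \textit{Duality in generalized Ising models and phase
transitions without local order parameters}; J. Math. Phys. \textbf{12}, 1971.

\end{thebibliography}
\end{document}
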